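\documentclass[draftcls, onecolumn, 11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{The Complexity of Maximum-Likelihood Detection on Multidimensional ISI Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of maximum-likelihood detection for every fixed ISI channel with finitely many rational taps, in any number of dimensions and for any finite alphabet of rational levels. If the taps span three or more dimensions, detection is always NP-hard. If they span two, it is NP-hard unless the channel has a spectral null and its autocorrelation satisfies one explicit equation, in which case it reduces to a minimum cut. Hardness holds with received samples from a fixed finite set. For every hard channel, the Viterbi algorithm is optimal up to a constant factor in the exponent, assuming the Exponential Time Hypothesis.
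\end{abstract}

\section{Introduction}
Two-dimensional intersymbol interference (ISI) arises in page-oriented optical storage, multitrack magnetic recording, and the restoration of blurred images. On a fixed one-dimensional channel, the Viterbi algorithm performs maximum-likelihood (ML) detection in linear time \cite{Forney}. On an $N\times N$ page, the same algorithm needs a number of states exponential in $N$, and many suboptimal detectors have been developed in its place \cite{Kurkoski}. It is natural to ask for which channels this compromise is necessary.

Verd\'u \cite{Verdu} proved that ML detection is NP-hard when the interference pattern is part of the input. Ordentlich and Roth \cite{OR} obtained the corresponding result for one particular two-dimensional ISI channel with binary inputs. On the other hand, Taghavi and Siegel \cite{TS} showed that a linear programming (LP) relaxation gives the ML solution under a sign condition on the autocorrelation, and pointed out a $2\times2$ channel on which exact detection is efficient. Thus both behaviors occur in two dimensions. To our knowledge, the boundary between them has not been determined.

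ML detection is also the ground-state problem of an Ising model in an external field. Barahona \cite{Barahona} and Istrail \cite{Istrail} proved hardness for lattice models in which the instance selects the couplings or the graph. In detection, however, the channel fixes every coupling, and only the fields vary. Knysh and Smelyanskiy \cite{KS} proposed programming particular arrays of fixed couplings through their fields. We also use large fields to switch sites off, but we have to work with an arbitrary given pattern of couplings.

In this work, we classify all channels. We call a channel \emph{balanced} if sign changes of the symbols make all of their interactions attractive, and \emph{frustrated} otherwise. Balanced channels are solvable by a minimum cut. We show that every frustrated channel whose taps span $k\ge2$ dimensions can simulate binary quadratic programs on a $k$-dimensional grid, losing only a constant factor in the side length. This gives NP-hardness and a tight running-time exponent. We also show that balance is very restrictive: it is impossible for $k\ge3$, and for $k=2$ it requires a spectral null and exact cancellations among the taps. In particular, detection is NP-hard for every two-dimensional blur with positive taps.

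Section II formulates the problem and states the classification. Balanced channels are characterized in Section III, and frustrated channels are analyzed in Section IV. We derive the lower bounds in Section V and conclude in Section VI.

\section{Formulation of the Detection Problem}
\subsection{Channel Model}
The impulse response is a function $h:\Z^d\to\Q$ with finite nonempty support $\T$. The input alphabet is $\A=\{\alpha_1<\dots<\alpha_M\}\subset\Q$, with $M\ge2$. An array $x\in\A^B$ is written on the page $B=\{1,\dots,N\}^d$ and is extended by zeros. The receiver observes
\[
r_v=\sum_{a\in\T}h(a)x_{v-a}+n_v,\qquad v\in B+\T,
\]
where $\{n_v\}$ is white Gaussian noise. The transfer function is $\hat h(\theta)=\sum_a h(a)e^{ia\cdot\theta}$, for $\theta\in\R^d$.

\begin{definition}
The \emph{dimension}, $k$, of the channel is the dimension of the affine hull of $\T$.
\end{definition}

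Throughout, $d$, $h$, and $\A$ are fixed, and constants may depend on them.

\subsection{Maximum-Likelihood Detection}
Given a rational array $r$, the detector has to find an \emph{ML array}, i.e., a minimizer of $\|r-h*x\|_2^2$ over $\A^B$. Expanding the square, this is equivalent to minimizing
\begin{equation}\label{energy}
E_q(x)=\frac12\sum_{u,v\in B}R(u-v)x_ux_v-\sum_{v\in B}q_vx_v,
\end{equation}
where
\[
R(a)=\sum_v h(v)h(v+a),\qquad q_v=\sum_a h(a)r_{v+a}.
\]
We call $q_v$ the \emph{field} at site $v$. Convolution with $h$ is injective on finitely supported arrays, so the quadratic part of (\ref{energy}) is positive definite.

Let $S=\{a\ne0:R(a)\ne0\}$. We denote by $\Lambda$, $V$, and $K$ the group generated by $S$, its real span, and its convex hull, respectively.

\begin{lemma}\label{hull}
If $k\ge1$, then $K=\mathrm{conv}(\T-\T)$. In particular, $\dim V=k$.
\end{lemma}
\begin{IEEEproof}
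Clearly $S\subseteq\T-\T$. A vertex of $\mathrm{conv}(\T-\T)$ is the unique maximizer of some linear functional, and hence has a unique representation $p-p'$ with $p,p'\in\T$. Then $R(p-p')=h(p)h(p')\ne0$, so the vertex lies in $S$.
\end{IEEEproof}

By Lemma \ref{hull}, (\ref{energy}) splits into independent problems on $k$-dimensional flats. For $k\ge1$, we can sweep each flat along a coordinate that is not constant on $V$, remembering a bounded number of slices of at most $N^{k-1}$ sites each. This Viterbi algorithm has $2^{O(N^{k-1})}$ states. For $k=0$, the symbols do not interact.

\subsection{Classification of Channels}
\begin{definition}
The \emph{interaction graph}, $\Gamma$, has vertex set $\Z^d$, and joins $u$ and $v$ if $u-v\in S$. This edge has the sign $\sigma(u-v)=-\mathrm{sgn}\,R(u-v)$, and the sign of a walk is the product of its edge signs. Following \cite{Harary}, the channel is \emph{balanced} if all closed walks are positive. Otherwise it is \emph{frustrated}.
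\end{definition}

The classification is expressed by the following condition.
\begin{quote}
\textbf{Tight Null Condition (TNC):} $\hat h(\theta)=0$ for some $\theta\in\R^d$, and $\sum_{a\ne0}|R(a)|=R(0)$.
\end{quote}

\begin{theorem}\label{main}
If $k\le1$, or if $k=2$ and TNC holds, ML detection can be performed in polynomial time. In every other case:
\begin{enumerate}
\item ML detection is NP-hard, even if the received samples are restricted to a finite set depending only on $h$ and $\A$.
\item Under the Exponential Time Hypothesis (ETH), it cannot be performed in time $2^{o(N^{k-1})}$, even with this restriction.
\end{enumerate}
\end{theorem}

The proof is completed in Section V.

\section{Analysis of Balanced Channels}
\subsection{Balanced Channels: Detection by a Minimum Cut}
If the channel is balanced, all walks from $0$ to a given $v\in\Lambda$ have the same sign, $\chi(v)$. Then $\chi:\Lambda\to\{\pm1\}$ is a homomorphism that agrees with $\sigma$ on $S$. The following consequence is standard \cite{Picard}, \cite{Ishikawa}.

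\begin{lemma}\label{mincut}
On a balanced channel, ML detection takes polynomial time.
\end{lemma}
\begin{IEEEproof}
Choose a site $o$ in each coset of $\Lambda$, and put $\xi_v=\chi(v-o)x_v$ on that coset. Each interaction term becomes $-|R(u-v)|\xi_u\xi_v$. Encode $\xi_v$ by $M-1$ ordered threshold bits. Every function of $\xi_v$ alone is affine in these bits, and $\xi_v$ itself has positive coefficients. The objective is therefore quadratic in the bits, with nonpositive quadratic coefficients. This is a minimum cut problem, in which arcs of infinite capacity enforce the order of the bits.
\end{IEEEproof}

\subsection{Characterization of Balanced Channels}
\begin{theorem}\label{balanced}
A channel with $k\ge2$ is balanced if and only if it satisfies TNC. In that case, $k=2$.
\end{theorem}
\begin{IEEEproof}
We first show that TNC produces a balanced signing, and then derive TNC from balance by factoring the autocorrelation at complex frequencies.

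\subsubsection{Sufficiency}
Let $\hat h(\theta)=0$. By TNC,
\[
0=|\hat h(\theta)|^2=\sum_{a\in S}\big(|R(a)|+R(a)\cos(a\cdot\theta)\big).
\]
All terms are nonnegative, so all vanish. Hence $e^{ia\cdot\theta}=\sigma(a)$ for every $a\in S$, and closed walks are positive.

\subsubsection{Necessity}
Translate $h$ so that $0\in\T$; then $\T\subset V$. By prescribing $a\cdot\theta$ on a basis of $\Lambda$, we can choose $\theta\in\R^d$ such that $e^{ia\cdot\theta}=\chi(a)$ on $\Lambda$. For $t\in V$, define
\[
\Phi(t)=\sum_{v}h(v)e^{v\cdot(t+i\theta)}.
\]
Since $R(a)\chi(a)=-|R(a)|$ on $S$, we have
\begin{equation}\label{factor}
F(t)\triangleq\Phi(t)\overline{\Phi(-t)}=R(0)-\sum_{a\in S}|R(a)|\cosh(a\cdot t).
\end{equation}
As $S$ spans $V$, the real function $F$ has a negative radial derivative at every $t\ne0$, and tends to $-\infty$ along every ray. Also, $F(0)=|\hat h(\theta)|^2\ge0$.

Suppose that $F(0)>0$. The zero set, $\Sigma$, of $F$ is then compact and meets every ray exactly once, so it is homeomorphic to the unit sphere of $V$. Since $k\ge2$, it is connected. Let $Z=\{t\in\Sigma:\Phi(t)=0\}$. By (\ref{factor}), $\Sigma=Z\cup(-Z)$, and so both of these closed sets are nonempty. They are disjoint, because at a common point both factors in (\ref{factor}) would vanish, and with them the gradient of $F$. This contradicts connectedness. Therefore $F(0)=0$, which gives both parts of TNC.

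Now $\Phi(t)=D(t)+O(|t|^2)$ for a real-linear map $D:V\to\mathbb{C}$. Comparing the second-order terms in (\ref{factor}) gives
\begin{equation}\label{hessian}
|D(t)|^2=\frac12\sum_{a\in S}|R(a)|(a\cdot t)^2.
\end{equation}
Hence $D$ is injective, and $k\le2$.
\end{IEEEproof}

\subsection{Implications of the TNC}
\begin{corollary}\label{generic}
A channel with $k\ge2$ is frustrated if $k\ge3$, if it has no spectral null, or if $R(a)\ne0$ for every $a\in\T-\T$.
\end{corollary}
\begin{IEEEproof}
The first two cases follow from Theorem \ref{balanced}. In the third, suppose the channel is balanced. In the notation of that proof, $\T\subset\Lambda$, so $e^{iv\cdot\theta}=\pm1$ on $\T$. Then $\Phi$ and $D$ are real-valued, and $D$ cannot be injective.
\end{IEEEproof}

The third case covers all channels with positive taps. For any given $\T$, it also covers all tap values outside finitely many quadrics. The same argument with $\theta=0$ shows that no channel with $k\ge2$ has $R(a)\le0$ at every nonzero lag.

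Tractable two-dimensional channels do exist. In polynomial notation, $h=1+bX+bY-XY$ with $b\ne0$ vanishes at $(X,Y)=(i,-i)$. Its autocorrelation is $2+2b^2$ at the origin, $-1$ at $\pm(1,1)$, $b^2$ at $\pm(1,-1)$, and zero elsewhere, so TNC holds. The case $b=1$ is the example of \cite{TS}. In contrast, $1+X+Y$ and $(1-X)(1-Y)$ have spectral nulls but are frustrated.

\section{Analysis of Frustrated Channels}
In this section, the channel is frustrated and $k\ge2$. We first find a large induced subgraph of $\Gamma$ with controlled signs. We then switch off all other sites, and finally choose the fields on this subgraph to encode a given problem.

\subsection{Induced Junctions and Detours}
Choose vertices $s_1,\dots,s_k$ of $K$ that maximize $|\det(s_1,\dots,s_k)|$ in $V$, i.e., an Auerbach basis. By Cramer's rule, all coordinates of a point of $K$ in this basis lie in $[-1,1]$. We measure \emph{distance} by the maximum norm in this basis. Thus adjacent sites are at distance at most $1$, and each line $\Z s_i$ is an induced path.

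\begin{lemma}[Junction]\label{junction}
Let $s=s_i$ and $t=\pm s_j$, with $i\ne j$. The set $\Z s\cup\{t,2t,\dots\}$ can be modified within distance $2$ of the origin so that it induces a tree consisting of three infinite paths from the origin.
\end{lemma}
\begin{IEEEproof}
Since $s$ is a vertex of $K$, at most one of $s+t$ and $s-t$ is in $S$. If neither is, no modification is needed. Otherwise, replacing $s$ by $-s$ if necessary, assume that $s+t\in S$ and $s-t\notin S$. Write $(a,b)$ for $as+bt$. Among integer pairs, the adjacent ones are exactly those differing by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. Delete $(-1,0)$, and add $(-1,-1)$ and $(-2,-1)$. The left arm becomes
\[
(0,0),\ (-1,-1),\ (-2,-1),\ (-2,0),\ (-3,0),\dots,
\]
and the list of differences shows that there are no edges besides those of the three arms.
\end{IEEEproof}

\begin{definition}
For $s=s_i$, an \emph{$s$-detour} is a two-way infinite induced path of $\Gamma$ that coincides with the line $\Z s$ outside a finite portion. It is \emph{reversing} if its part from $-js$ to $js$ is negative for all large $j$.
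\end{definition}

The corresponding part of the line is positive. Hence, inserting a reversing detour into a long straight path changes the sign of that path. The next lemma is the only place where frustration is used.

\begin{lemma}[Sign Reversal]\label{reverse}
For each $s=s_i$, there is a reversing $s$-detour.
\end{lemma}
\begin{IEEEproof}
Choose a linear functional $\ell$ that is maximized over $K$ only at $s$ and does not vanish at any point of $S$. Call $a\in S$ \emph{forward} if $a+js\notin S\cup\{0\}$ for all $j\ge1$. If $\ell(a)>0$, then $a$ is forward, since $\ell(a+js)>\ell(s)$. Moreover, every coset $a+\Z s$ with $a\in S$ contains a forward element, namely its element of $S$ with the largest value of $\ell$.

Let $a_1,\dots,a_n$ be forward elements whose sum is $ms$, with $m\in\Z$. Consider the walk that arrives at $0$ by steps $s$, takes the steps $a_1,\dots,a_n$ separated by $n+2$ steps $s$ each, and then continues by steps $s$. It consists of $n+1$ straight runs, each of which is induced.

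Two sites in consecutive runs differ by $a_\nu+js$ for some $\nu$ and some $j\ge0$. They are therefore distinct, and adjacent only if $j=0$. Two sites in nonconsecutive runs differ by a sum of at most $n$ elements of $S$ and at least $n+2$ copies of $s$. On this difference, $\ell$ is at least $2\ell(s)$, so the sites are distinct and nonadjacent. Hence the walk is an $s$-detour. For large $j$, its part from $-js$ to $js$ has $2j-m$ steps along the runs, and so has the sign
\begin{equation}\label{sign}
\sigma(s)^m\prod_{\nu}\sigma(a_\nu).
\end{equation}

Now take a negative closed walk. Denote its steps with $\ell>0$ by $a_1,\dots,a_p$, and its other steps by $-b_1,\dots,-b_{p'}$. All the $a_\nu$ and $b_\nu$ are forward. The two lists have equal sums and opposite sign products. For each $\nu\le p$, choose a forward $c_\nu\in-a_\nu+\Z s$, and append $c_1,\dots,c_p$ to both lists. They now have the same sum in $\Z s$, and still have opposite sign products. For one of them, (\ref{sign}) equals $-1$.
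\end{IEEEproof}

We need one more $s$-detour, called a \emph{bump}, which will keep the received samples bounded. Take $t=s_j$ with $j\ne i$, and use the coordinates of Lemma \ref{junction}. Follow the line to $(0,0)$, go straight to $(0,4)$, $(4,4)$, and $(4,0)$, and continue along the line. The only nonconsecutive sites at distance at most $1$ are the two neighbors of a corner. Whenever these are adjacent, delete that corner. The result is an induced path. We call $(0,2)$ and $(4,2)$ its \emph{gates}, and the part between them its \emph{cap}.

\subsection{Construction of the Layout}
We define a subgraph $W_m$ of the grid $\Z^k$, called a \emph{wall}. Let $\kappa=2k$, and let $e_1,\dots,e_k$ be the unit vectors. To each $z\in\{1,\dots,m\}^k$, assign the segment $\{\kappa z+pe_1:0\le p<\kappa\}$. Join consecutive segments in the direction $e_1$ to form \emph{rails}. For $j\ge2$, connect the segments of $z$ and $z+e_j$ by the straight \emph{rung} from $\kappa z+pe_1$ to $\kappa(z+e_j)+pe_1$, where
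\[
p=2j-3+(z_j\bmod2)\in\{1,\dots,\kappa-2\}.
\]
The rungs are pairwise disjoint, and meet the rails only at interior vertices of the rails. Thus every vertex of $W_m$ is an endpoint, a straight vertex of degree two, or a T-junction. Contraction of the segments and rungs shows that the grid $\{1,\dots,m\}^k$ is a minor of $W_m$.

\begin{lemma}[Layout]\label{layout}
For any assignment of signs to the edges of $W_m$, we can construct in polynomial time a set $U$, in a page of side $O(m)$, with the following properties.
\begin{enumerate}
\item $U$ induces a subdivision of $W_m$ in $\Gamma$, and the path replacing each edge has the assigned sign.
\item Each of these paths contains a marked site, its \emph{link}. Deleting the links leaves a tree $T_w$ around each vertex $w$ of the wall. Up to translation, the trees come from a fixed finite collection. The neighbors of the links, called \emph{ports}, are all distinct.
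\item Every lexicographically decreasing sequence in $U$ whose consecutive terms are at distance at most $1$ has bounded length.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $L$ be a sufficiently large constant divisible by $4$. Place $w$ at its \emph{center}, $L\sum_i w_is_i$, and draw each edge as a straight path of $L$ steps. Apply Lemma \ref{junction} at each T-junction. On each edge, insert a bump at position $L/4$ and mark the link at $L/2$. If the path has the wrong sign, also insert a reversing detour at $3L/4$.

These modifications have bounded diameter, independent of $L$. For large $L$, they are far from one another and from all edges not involved in them. The neighborhood of every site is therefore as in a straight path, a junction, or a single detour. After a translation into the page, this proves the first two properties.

For the third, consider the graph joining sites of $U$ at distance at most $1$. Deleting the gates splits it into the caps and one piece of bounded size around each center. A gate has exactly two neighbors in this graph. Passing through either gate of a bump into its cap takes steps $+t$, while leaving the cap takes steps $-t$. The lexicographic order is translation invariant, so a decreasing sequence can use only one of these directions, and cannot cross the bump. It is thus confined to one piece and the adjoining gates and caps.
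\end{IEEEproof}

\subsection{Freezing the Remaining Sites}
For $g\in\Q^U$, let $E^U_g$ denote the function (\ref{energy}) with $B$ replaced by $U$ and $q$ by $g$.

\begin{lemma}\label{freeze}
For every finite set $\mathcal G\subset\Q$, there is a finite set $\mathcal R\subset\Q$ with the following property. Given a layout $U\subset B$ and $g\in\mathcal G^U$, we can compute in polynomial time a received array with entries in $\mathcal R$ whose ML arrays are exactly the minimizers of $E^U_g$, extended by one fixed array on $B\setminus U$.
\end{lemma}
\begin{IEEEproof}
Let $p$ be the lexicographically largest element of $\T$. Given $\psi\in\Q^B$, extended by zeros, take $r_{v+p}=\psi_v$. The resulting fields are
\begin{equation}\label{triangular}
q_v=h(p)\psi_v+\sum_{a\in\T\setminus\{p\}}h(a)\psi_{v+a-p}.
\end{equation}
Each site $v+a-p$ in the sum precedes $v$ and, by Lemma \ref{hull}, is within distance $1$ of it. Processing the sites in increasing order, we construct two arrays.

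For $\psi^{(1)}$, solve (\ref{triangular}) for $q^{(1)}_v=0$ when $v\in U$. When $v\notin U$, choose $\psi^{(1)}_v\in\{0,1\}$ so that $q^{(1)}_v\ne0$. For such $v$, put $\bar x_v=\alpha_M$ if $q^{(1)}_v>0$, and $\bar x_v=\alpha_1$ otherwise.

For $\psi^{(2)}$, take the value zero outside $U$, and solve (\ref{triangular}) on $U$ for
\[
q^{(2)}_v=g_v+\sum_{u\in B\setminus U}R(v-u)\bar x_u .
\]

In both arrays, the value at $v\in U$ is a fixed linear function of a number from a finite set and of the values at preceding sites within distance $1$. The values outside $U$ are $0$ or $1$. Induction on the length of the longest sequence in Lemma \ref{layout}(3) starting at $v$ shows that both arrays take values in a finite set independent of the instance. So do $q^{(1)}$ and $q^{(2)}$.

Now use $\psi=C\psi^{(1)}+\psi^{(2)}$ with a large constant $C$. On $U$, the field is $q^{(2)}$. Outside $U$, it has the sign of $q^{(1)}$ and a magnitude exceeding $\max_j|\alpha_j|\sum_a|R(a)|$. For $v\notin U$, the derivative $\partial E_q/\partial x_v$ therefore has a constant sign on $[\alpha_1,\alpha_M]^B$, and every ML array has $x_v=\bar x_v$. Substituting these values in (\ref{energy}) leaves $E_g^U$ plus a constant.
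\end{IEEEproof}

\subsection{Two-State Trees and Weak Links}
Each tree will store one bit. For binary inputs, this is immediate. The following lemma handles general alphabets.

\begin{lemma}\label{twostate}
Let $T$ be a finite connected graph, and let $P$ be a rational positive definite matrix whose off-diagonal entries are negative on the edges of $T$ and zero elsewhere. Let $\A_v\subset\Q$ be finite sets, and let $b\in\prod_v\A_v$ satisfy $b_v<\max\A_v$ for all $v$. Then, for some rational $g$, the function $E(\xi)=\frac12\xi^\top P\xi-g\cdot\xi$ has exactly two minimizers on $\prod_v\A_v$, namely $b$ and a point $b'$ with $b'_v>b_v$ for all $v$.
\end{lemma}
\begin{IEEEproof}
By translation, assume $b=0$. Writing $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, we have
\[
E(z)+E(z')-E(z\vee z')-E(z\wedge z')=\sum_{u\ne v}|P_{uv}|(z_u-z'_u)^+(z'_v-z_v)^+ .
\]
Hence, if $z$ and $z'$ are minimizers, then so is $z\wedge z'$, and no edge $uv$ has both $z_u>z'_u$ and $z_v<z'_v$.

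We maintain a vector $g$ for which the set of minimizers is $\{0,z\}$, with $z\ge0$, and enlarge the support of $z$ until it is all of $T$. Initially, $g=0$ and $z=0$. Choose $v$ with $z_v=0$; if $z\ne0$, choose it adjacent to some $u$ with $z_u>0$. Increase $g_v$ until a new minimizer first appears. This happens because $\A_v$ has a positive element. The points $0$ and $z$ remain minimizers, and every new minimizer $z'$ has $z'_v>0$.

For such a $z'$, the minimizer $z\wedge z'$ vanishes at $v$, so it is $0$ or $z$. If $z\ne0$, the edge $uv$ forces $z'_u\ge z_u>0$. In either case, $z\wedge z'=z$. Thus $z'\ge z$, and $z'$ has a larger support than $z$.

The minimizers generate a polyhedral cone in the nonnegative orthant. Some extreme ray of this cone has a positive $v$-coordinate, and so is spanned by a new minimizer $z'$. By strict convexity, the ray contains no other nonzero minimizer. Choose a rational $c$ with $c\cdot z'=0$ and $c\cdot z''<0$ for all other nonzero minimizers $z''$. Adding a small positive rational multiple of $c$ to $g$ leaves exactly the minimizers $0$ and $z'$.
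\end{IEEEproof}

Next, consider a link $\lambda$ with ports $p$ and $p'$. Let $x_p^*=\alpha_M$ if $\sigma(\lambda-p)=1$, and $x_p^*=\alpha_1$ otherwise. Define $x^*_{p'}$ in the same way.

\begin{lemma}\label{link}
There is a constant $c_0>0$ such that, for every rational $c\in[0,c_0)$, we can choose $g_\lambda$ and adjust $g_p$ and $g_{p'}$ so that minimizing over $x_\lambda$ contributes, up to an additive constant,
\[
-c\,\mathbf 1[x_p=x_p^*]\,\mathbf 1[x_{p'}=x_{p'}^*].
\]
\end{lemma}
\begin{IEEEproof}
The terms containing $x_\lambda$ are
\[
e(x_\lambda)=\tfrac12R(0)x_\lambda^2-(g_\lambda+\varphi)x_\lambda,\qquad
\varphi=-R(\lambda-p)x_p-R(\lambda-p')x_{p'}.
\]
The maximum, $\varphi^*$, of $\varphi$ is attained only at $(x_p^*,x_{p'}^*)$. Choose
\[
g_\lambda=\tfrac12R(0)(\alpha_1+\alpha_2)-\varphi^*+\frac{c}{\alpha_2-\alpha_1}.
\]
Then
\[
e(\alpha_j)-e(\alpha_1)=(\alpha_j-\alpha_1)\Big[\tfrac12R(0)(\alpha_j-\alpha_2)+\varphi^*-\varphi-\frac{c}{\alpha_2-\alpha_1}\Big].
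\]
For small $c$, this is positive for every $j\ge2$, except when $j=2$ and $\varphi=\varphi^*$, where it equals $-c$. Finally, $e(\alpha_1)$ is affine in $x_p$ and $x_{p'}$, and its linear part can be cancelled by their fields.
\end{IEEEproof}

These constructions give the following simulation result.

\begin{theorem}\label{simulate}
Consider a frustrated channel with $k\ge2$, and a constant $C_0$. Let
\[
f(y)=\sum_w f_wy_w+\sum_{ww'}f_{ww'}y_wy_{w'},\qquad y_w\in\{0,1\},
\]
where the sums run over the vertices and edges of $W_m$, and the coefficients are integers of magnitude at most $C_0$. We can compute in polynomial time a received array on a page of side $O(m)$, and an affine map that takes its ML arrays onto the minimizers of $f$. The received samples lie in a finite set depending only on $h$, $\A$, and $C_0$.
\end{theorem}
\begin{IEEEproof}
Use a layout in which the edge $ww'$ has the sign $-\mathrm{sgn}\,f_{ww'}$, chosen arbitrarily if $f_{ww'}=0$. For $v\in T_w$, let $\gamma_v$ be the sign of the path from the center to $v$, and put $\xi_v=\gamma_vx_v$. In these variables, the quadratic form on $T_w$ satisfies the assumptions of Lemma \ref{twostate}, with $\A_v=\gamma_v\A$.

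For a port $p\in T_w$ with link $\lambda$, let $\tau_p=\gamma_p\sigma(\lambda-p)$. The event $x_p=x_p^*$ means that $\xi_p$ is at the top of $\A_p$ if $\tau_p=1$, and at the bottom if $\tau_p=-1$. Let $b_p$ be the second largest element of $\A_p$ at the ports with $\tau_p=1$. At all other sites, let $b_v=\min\A_v$.

Apply Lemma \ref{twostate}, and label the two states $b$ and $b'$ by $y_w=0$ and $y_w=1$. On these states, $y_w$ is an affine function of the symbol at the center, and
\begin{equation}\label{literal}
\mathbf 1[x_p=x_p^*]=\begin{cases}y_w&\text{if }\tau_p=1,\\1-y_w&\text{if }\tau_p=-1.\end{cases}
\end{equation}
There are finitely many types of trees, so their fields can be precomputed. For the same reason, all other states of a tree cost at least $\Delta$ more, for a constant $\Delta>0$.

Let $\varepsilon>0$ be a small rational constant, and apply Lemma \ref{link} to the edge $ww'$ with $c=\varepsilon|f_{ww'}|$. The product $\tau_p\tau_{p'}$ for its two ports is the sign of the entire path. By (\ref{literal}), the link contributes $\varepsilon f_{ww'}y_wy_{w'}$, plus affine terms of size $O(\varepsilon)$. Adjust the field at each center by $O(\varepsilon)$ so that the total coefficient of $y_w$ is $\varepsilon f_w$.

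Whenever all trees are in their two designated states, the minimum of $E^U_g$ over the links is now $\varepsilon f(y)$ plus a constant. For arbitrary states, each tree takes part in at most three link terms and one center adjustment, whose total variation is $O(\varepsilon)$. Choose $\varepsilon$ so that this variation is less than $\Delta$. Resetting a tree from any other state to $b$ then strictly decreases the objective. Hence the minimizers of $E_g^U$ map onto those of $f$. The entries of $g$ belong to a fixed finite set, and Lemma \ref{freeze} supplies the received array.
\end{IEEEproof}

\section{Lower Bounds for ML Detection}
\subsection{Reduction from Independent Set}
For a graph $G$ and $\beta\in\{0,1\}$, define
\[
f_G(y)=2\sum_{uv\in E(G)}y_uy_v-\beta\sum_v y_v .
\]
Its minimizers are the independent sets if $\beta=0$, and the maximum independent sets if $\beta=1$. We will use the constructive Cube Wiring Theorem of de Berg \emph{et al.} \cite{deBerg}: for fixed $k\ge3$, a connected graph with $n$ edges is a minor of the $k$-dimensional grid of side $O(n^{1/(k-1)})$, and the embedding can be found in polynomial time.

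\begin{lemma}\label{embed}
Let $G$ have $n$ vertices and maximum degree at most a constant $\delta$. For $k\ge2$, we can construct in polynomial time a quadratic function on $W_m$, with $m=O(n^{1/(k-1)})$ and bounded integer coefficients, whose minimizers project onto those of $f_G$.
\end{lemma}
\begin{IEEEproof}
Suppose first that a quadratic function has an interaction graph that is a minor of the grid $\{1,\dots,m\}^k$, and hence of $W_m$. Suppose also that the coefficients involving any one variable are integers of total magnitude at most a constant $C_1$. Place each term on a suitable vertex or edge of the minor model, and add $(C_1+1)(y_u-y_v)^2$ along a spanning tree of every branch set. If a branch set is not constant, resetting it to zero decreases the objective. Thus the minimizers of the new function project onto those of the old one.

For $k\ge3$, it remains to make $G$ connected by adding a path with zero coefficients, and to apply the Cube Wiring Theorem.

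For $k=2$, represent each vertex by a horizontal wire in its own row, with the original variable and its linear term at the left end. Represent an edge $uv$ by a vertical wire in its own column. This wire branches off row $u$ and ends at row $v$, where the edge term is charged. The wire segments between crossings are the variables. At a crossing with inputs $a,b$ and outputs $a',b'$, we use the standard crossover by three modulo-2 additions, with the penalty
\[
(2\delta+3)\big[(a+b+c-2w_1)^2+(b+c+a'-2w_2)^2+(a+c+b'-2w_3)^2\big],
\]
where $c,w_1,w_2,w_3$ are new bits. The penalty can be made zero exactly when $a'=a$ and $b'=b$. Its graph is planar with $a,b,a',b'$ in this order on the outer face: place $c$ in the middle, and each $w_j$ inside the triangle of its term.

A crossing with a nonzero penalty can corrupt at most $\delta+1$ edge terms, each by at most $2$. If any penalty is nonzero, recomputing all wires from the original variables therefore decreases the objective. Hence the minimizers project onto those of $f_G$.

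The resulting graph has bounded degree. It is drawn in an $O(n)\times O(n)$ array of cells, each containing one of finitely many plane drawings. Discretizing these drawings on a grid of constant size exhibits the graph as a minor of a grid of side $O(n)$, and the first paragraph applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
The Viterbi algorithm handles $k\le1$. If $k=2$ and TNC holds, Theorem \ref{balanced} and Lemma \ref{mincut} give a polynomial-time algorithm. In all other cases, the channel is frustrated by Theorem \ref{balanced}.

Finding a maximum independent set in an $n$-vertex graph of maximum degree $3$ is NP-hard \cite{GJS}, and under ETH it cannot be done in time $2^{o(n)}$ \cite{IPZ}, \cite{JS}. By Lemma \ref{embed} with $\beta=1$ and Theorem \ref{simulate}, this problem reduces in polynomial time to ML detection with $N^{k-1}=O(n)$ and received samples from a fixed finite set. Both claims follow.
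\end{IEEEproof}

\subsection{Exact Linear Programming Detectors}
The reduction also gives a bound that needs no complexity assumption. An \emph{exact LP detector} for a page is a polytope $\Pi$, with affine maps $x:\Pi\to\R^B$ and $t:\Pi\to\R$, such that
\[
\min_{\Pi}\,(t-q\cdot x)=\min_{\A^B}E_q\qquad\text{for all }q\in\R^B .
\]
Any number of auxiliary variables is allowed.

\begin{corollary}
In the hard cases of Theorem \ref{main}, for infinitely many $N$, every exact LP detector has $2^{\Omega(N^{k-1}/\log N)}$ inequalities.
\end{corollary}
\begin{IEEEproof}
The image of $\Pi$ under $(x,t)$ and the convex hull of $\{(x,E_0(x)):x\in\A^B\}$ have the same minimum in every direction $(-q,1)$, and thus the same lower hull. The optimal face of $\Pi$ for a given $q$ therefore projects onto the convex hull of the ML arrays. By Lemma \ref{embed} with $\beta=0$ and Theorem \ref{simulate}, some face of $\Pi$ maps affinely onto the independent set polytope of any given bounded-degree graph with $n=\Theta(N^{k-1})$ vertices. G\"o\"os, Jain, and Watson \cite{GJW} constructed bounded-degree graphs for which every extended formulation of this polytope has $2^{\Omega(n/\log n)}$ inequalities.
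\end{IEEEproof}

\begin{remark}
If the fields are given directly, Lemma \ref{freeze} is replaced by applying a large field outside $U$. The rest of the reduction uses only that $R$ is symmetric, finitely supported, and positive definite, with $k=\dim V$. For $\A=\{\pm1\}$, the value of $R(0)$ is irrelevant and can be taken large. Consequently, for any fixed rational, translation-invariant, finite-range Ising couplings on $\Z^d$, finding a ground state in a given site-dependent field is polynomial if $k\le1$ or $\Gamma$ is balanced, and NP-hard otherwise.
\end{remark}

\section{Conclusion}
We classified fixed ISI channels by the complexity of ML detection. Unless $\mathrm{P}=\mathrm{NP}$, efficient exact detection is possible only on one-dimensional channels and on the two-dimensional channels that satisfy TNC. On every other channel, frustration allows the received array to encode an arbitrary binary quadratic program on a grid, and under ETH the exponent $N^{k-1}$ of the Viterbi algorithm has the best possible order. These results concern worst-case received arrays and real channels. They do not determine the complexity for typical noise realizations, or for complex taps with complex constellations.

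\begin{thebibliography}{99}
\bibitem{Forney} G. D. Forney, Jr., ``Maximum-likelihood sequence estimation of digital sequences in the presence of intersymbol interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, 1972.
\bibitem{Kurkoski} B. M. Kurkoski, ``Towards efficient detection of two-dimensional intersymbol interference channels,'' \emph{IEICE Trans. Fundamentals}, vol. E91-A, pp. 2696--2703, 2008.
\bibitem{Verdu} S. Verd\'u, ``Computational complexity of optimum multiuser detection,'' \emph{Algorithmica}, vol. 4, 1989.
\bibitem{OR} E. Ordentlich and R. M. Roth, ``Two-dimensional maximum-likelihood sequence detection is NP hard,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{TS} M. H. Taghavi and P. H. Siegel, ``Graph-based decoding in the presence of ISI,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011; arXiv:0707.1241.
\bibitem{Barahona} F. Barahona, ``On the computational complexity of Ising spin glass models,'' \emph{J. Phys. A}, vol. 15, 1982.
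\bibitem{Istrail} S. Istrail, ``Statistical mechanics, three-dimensionality and NP-completeness: I,'' in \emph{Proc. STOC}, 2000.
\bibitem{KS} S. Knysh and V. N. Smelyanskiy, ``Adiabatic quantum computing in systems with constant inter-qubit couplings,'' arXiv:quant-ph/0511131, 2005.
\bibitem{Harary} F. Harary, ``On the notion of balance of a signed graph,'' \emph{Michigan Math. J.}, vol. 2, 1953.
\bibitem{Picard} J.-C. Picard and H. D. Ratliff, ``Minimum cuts and related problems,'' \emph{Networks}, vol. 5, 1975.
\bibitem{Ishikawa} H. Ishikawa, ``Exact optimization for Markov random fields with convex priors,'' \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, vol. 25, 2003.
\bibitem{deBerg} M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, and T. C. van der Zanden, ``A framework for ETH-tight algorithms and lower bounds in geometric intersection graphs,'' arXiv:1803.10633.
\bibitem{GJS} M. R. Garey, D. S. Johnson, and L. Stockmeyer, ``Some simplified NP-complete graph problems,'' \emph{Theor. Comput. Sci.}, vol. 1, 1976.
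\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane, ``Which problems have strongly exponential complexity?'' \emph{J. Comput. Syst. Sci.}, vol. 63, 2001.
\bibitem{JS} D. S. Johnson and M. Szegedy, ``What are the least tractable instances of max independent set?'' in \emph{Proc. SODA}, 1999.
\bibitem{GJW} M. G\"o\"os, R. Jain, and T. Watson, ``Extension complexity of independent set polytopes,'' \emph{SIAM J. Comput.}, vol. 47, 2018.
\end{thebibliography}
\end{document}
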